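\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the critical exponent of semilinear wave equations\\ in Kasner spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Strauss problem for the wave equation with nonlinearity $|u|^p$ in the expanding direction of every non-flat vacuum Kasner spacetime with spatial slices $\R^3$. There is an explicit exponent $p_c$, depending on the Kasner exponents, such that nontrivial non-negative data blow up when $1<p\le p_c$, whereas small data give global solutions for every $p>p_c$. The data are smooth and compactly supported, and no symmetry is assumed. For the plane symmetric Kasner metric, $p_c$ equals John's exponent $1+\sqrt2$. For all the others it is strictly smaller.
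\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\p_t^2u+\frac1t\,\p_tu-\sum_{j=1}^3t^{-2k_j}\p_j^2u=|u|^p,\qquad t\ge1,\ x\in\R^3,\\
&u(1,\cdot)=\ve u_0,\qquad \p_tu(1,\cdot)=\ve u_1,
\end{aligned}
\right.
\end{equation}
where $p>1$, $\ve>0$, the real functions $u_0,u_1\in C_0^\infty(\R^3)$ vanish for $|x|\ge M$, and $\sum k_j=\sum k_j^2=1$. The left side is the wave operator of the Kasner metric $-dt^2+\sum t^{2k_j}dx_j^2$, the basic anisotropic solution of the Einstein vacuum equations. We leave out the flat metric with exponents $(0,0,1)$, so that we may assume $-\frac13\le k_1<0<k_2\le k_3<1$. As $H^2(\R^3)\subset L^\infty$, the energy method gives a unique maximal solution
\[
u\in C([1,T_\ve);H^2)\cap C^1([1,T_\ve);H^1).
\]
The question is for which $p$ one has $T_\ve=\infty$ for small $\ve$. Put
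\[
a_j=1-k_j,\qquad b=\max\{2a_2-a_1,0\},\qquad
\sigma=\sigma(p)=\frac{a_1}2+b\Big(\frac12-\frac1p\Big),
\]
and
\begin{equation}\label{eq:Gamma}
\Gamma(p)=4+4a_3(p-2)-(p-1)\big(a_1p+b(p-2)\big).
\end{equation}
This concave quadratic is positive at $p=1$. We write $p_c$ for its root in $(1,\infty)$.

\begin{theorem}\label{thm:blow}
Let $1<p\le p_c$, and let $u_0,u_1\ge0$ be not both zero. Then $T_\ve<\infty$ for every $\ve>0$. If $p<p_c$ and $2a_2\ne a_1$, then $T_\ve\le C\ve^{-2p(p-1)/\Gamma(p)}$ for $\ve\le1$.
\end{theorem}

\begin{theorem}\label{thm:global}
Let $p>p_c$. Fix $\delta>0$ and $p_*\in(p_c,5/2)$ with $p_*\le p$. For all $u_0,u_1\in C_0^\infty(\R^3)$ there is $\ve_0>0$ such that $T_\ve=\infty$ for $\ve\le\ve_0$, and
\[
\|u(t)\|_{W^{2,p_*}(\R^3)}\le C\ve\,t^{-\sigma(p_*)+\delta},\qquad t\ge1.
\]
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:exp}, $19/8<p_c\le1+\sqrt2$, with equality only for the exponents $(-\frac13,\frac23,\frac23)$. For instance, $(-\frac27,\frac37,\frac67)$ gives $p_c=(13+\sqrt{889})/18\approx2.379$. So there are Ricci-flat spacetimes in which small solutions are global for powers that produce blowup in Minkowski space. In the flat limit $(k_j)\to(0,0,1)$ one has $p_c\to1+\sqrt2$.
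\end{remark}

\begin{remark}
The exponent in the lifespan bound is optimal for $19/8\le p<p_c$; see Remark~\ref{rem:life}. We make no such claim for smaller $p$.
\end{remark}

In Minkowski space $\R^{1+3}$ the threshold $1+\sqrt2$ was found by John \cite{John}, and blowup at the threshold by Schaeffer \cite{Sch}. The analogue in other dimensions is the Strauss conjecture \cite{Str}; see \cite{GLS,YZ} and their references. Global existence above $1+\sqrt2$ persists on slowly rotating Kerr black holes \cite{LMSTW} and on a class of asymptotically flat spacetimes \cite{MW}. Among equations whose propagation speed is a power of $t$, the closest to \eqref{eq:main} are isotropic. He, Witt and Yin \cite{HWY} completed the determination of the critical exponent of the semilinear Tricomi equation, and blowup in FLRW spacetimes was studied in \cite{GY,Pal,TW}. For linear waves in Kasner spacetimes, Petersen \cite{Pet} obtained the asymptotics of each Fourier mode, and \cite{AFF,Li} describe the behaviour at the singularity $t=0$. We know of no earlier result on the critical exponent of \eqref{eq:main}.

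Let us indicate how the theorems are proved. Generic null geodesics of a Kasner metric line up with the $x_1$-axis (the cosmic jets of \cite{CMR}). A free wave therefore collects into a beam, whose $L^p$ norm is about $t^{-\sigma}$. At time $t$ we compare this beam with the largest amplitude that a solution can sustain in a box of sides $t^{a_1-2a_3}\times t^{a_2-a_3}\times1$ moving with the beam. The two balance exactly when $\Gamma(p)=0$. The upper bound comes from the test function method \cite{MP}, and the lower bound from a superposition of exponential solutions as in \cite{YZ}. For $p=p_c$ one must gain a logarithm. In \cite{YZ,HWY} this is done with the Radon transform of a radial function, which is not available here. Instead we use that, in the moving boxes, the metric converges to a plane wave, its Penrose limit \cite{Pen}, whose fundamental solution is explicit \cite{Fri} and non-negative.

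For Theorem~\ref{thm:global} we use only translation invariant norms. The source term is measured in $L^1\cap L^2$ with respect to $x_3$, and the Sobolev inequality in this one variable handles the nonlinearity. This device was used for the angular variable in \cite{SSW,HWY}. It is not enough here, since a source travelling at the speed of light along the $x_2$-axis would radiate too strongly. We exclude such sources by a Morrey condition on the integrals of $|u|^p$ over the planes $x_2=\mathrm{const}$, and propagate that condition by the energy flux through null planes.

Section 2 contains the proof of Theorem~\ref{thm:blow}. The linear estimate is established in Section 3 and applied to Theorem~\ref{thm:global} in Section 4. Throughout, $p'=p/(p-1)$, $D=t\p_t$, $d\mu=dx\,dt/t$, and
\[
P=D^2-\sum_{j=1}^3t^{2a_j}\p_j^2,\quad
\Lambda(t,\xi)=\Big(\sum_{j=1}^3t^{2a_j}\xi_j^2\Big)^{1/2},\quad
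\Phi(t,\xi)=\int_1^t\Lambda(r,\xi)\frac{dr}r .
\]
The equation reads $Pu=t^2|u|^p$, the operator $P$ is symmetric with respect to $\mu$, and $a_3\Lambda\le D\Lambda\le a_1\Lambda$.

\section{Proof of Theorem~\ref{thm:blow}}

We begin with the relations between the exponents that will be needed.

\begin{lemma}\label{lem:exp}
One has $a_1+a_2+a_3=2$, $4a_3\le a_1\le4a_2$ and $a_2+a_3<a_1$. Moreover $19/8<p_c\le1+\sqrt2$, with equality if and only if $a_2=a_3$, and
\begin{equation}\label{eq:vartheta}
\vartheta:=\frac{a_1+b}2-\frac{2-a_1}{p_c-1}>0 .
\end{equation}
\end{lemma}

\begin{proof}
The usual parametrization of the Kasner relations gives
\[
(a_1,a_2,a_3)=d^{-1}\big((1+w)^2,w^2,1\big),\qquad d=1+w+w^2,\quad w\ge1,
\]
from which the first three relations follow. Next,
\[
64d\,\Gamma(19/8)=\min\{47w^2-162w+143,\ 14w^2-96w+176\}>0,
\]
because both discriminants are negative. The number $d\,\Gamma(1+\sqrt2)$ equals $(2-\sqrt2)(w-1)(w-1-2\sqrt2)$ for $w\le1+\sqrt2$, and $2\sqrt2-4(\sqrt2-1)w$ otherwise. So it vanishes for $w=1$ and is negative for $w>1$. Finally $a_1+b=\max\{a_1,2a_2\}\ge\frac85(a_2+a_3)$, as one sees by using $a_1$ for $w\le2$ and $2a_2$ for $w\ge2$. Since $p_c-1>11/8$, this gives \eqref{eq:vartheta}.
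\end{proof}

For $j=2,3$ put
\[
c_j=2a_j-a_1,\qquad B_j(t,s)=\int_s^tr^{c_j}\frac{dr}r,\qquad W(t)=B_2(t,1).
\]
Let $\ell(t)=\log t$ if $c_2=0$, and $\ell(t)=1$ otherwise. By Lemma~\ref{lem:exp}, $c_3<0$, $b\le a_2-a_3$, and
\begin{equation}\label{eq:W}
1\lesssim W(t)\approx t^b\ell(t)\lesssim t^{a_2-a_3}\le t^{a_1-2a_3},\qquad t\ge2 .
\end{equation}
The proof of the theorem takes four steps.

\medskip
\textbf{Step 1. Rescaling and an upper bound.}
The energy inequality in half-spaces bounded by null planes shows that
\begin{equation}\label{eq:supp}
x\cdot\xi\le M|\xi|+\Phi(t,\xi)\qquad\text{for }(t,x)\in\supp u,\ \xi\in\R^3 .
\end{equation}
Set $q=M+(t^{a_1}-1)/a_1-x_1$. For $\xi_\eta=(1,\eta,0)$ we have $\Lambda(t,\xi_\eta)\le t^{a_1}+\frac12\eta^2t^{c_2}$. Optimizing \eqref{eq:supp} in $\eta$, we get
\begin{equation}\label{eq:supp2}
q\ge0,\qquad |x_2|\le M+\sqrt{2qW(t)}\qquad\text{on }\supp u .
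\end{equation}
In the coordinates $(t,q,x_2,x_3)$ the operator $P$ becomes $D^2+P_0$, where
\[
P_0=2t^{a_1}\p_q\Big(D+\frac{a_1}2\Big)-t^{2a_2}\p_2^2-t^{2a_3}\p_3^2
\]
is again symmetric. In these coordinates define, for $S\ge4$,
\[
u_S(t,q,x_2,x_3)=S^{\frac{2-2a_3}{p-1}}\,u\big(St,\,S^{a_1-2a_3}q,\,S^{a_2-a_3}x_2,\,x_3\big).
\]
Then
\begin{equation}\label{eq:uS}
(S^{-2a_3}D^2+P_0)u_S=t^2|u_S|^p .
\end{equation}
Let $\kappa=\Gamma(p)/(2p-2)$. Since $(2-2a_3)p'-(2-4a_3)=p\sigma+\kappa$, integrals over corresponding sets satisfy
\begin{equation}\label{eq:scale}
\int|u_S|^p\,d\mu=S^{p\sigma+\kappa}\int|u|^p\,d\mu .
\end{equation}

Suppose $s^{a_1}\ge S^{-2a_3}$ and $4Ss<T_\ve$; note that then $Ss\ge\sqrt S\ge2$. Let $Q=[s,2s]\times I_1\times I_2\times I_3$, with intervals of lengths $|I_1|\ge1$ and $|I_j|\ge s^{c_j/2}$ for $j=2,3$. We claim that
\begin{equation}\label{eq:upper}
\frac1{\mu(Q)}\int_Q|u_S|^p\,d\mu\lesssim s^{(a_1-2)p'} .
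\end{equation}
By covering, we may assume that the lengths are exactly $1$ and $s^{c_j/2}$. Let $\zeta$ be a cutoff adapted to $Q$, equal to $1$ on $Q$ and supported in $s/2<t<4s$, and let $\varphi=\zeta^{2p'}$. Then $|(S^{-2a_3}D^2+P_0)\varphi|\lesssim s^{a_1}\varphi^{1/p}$. Testing \eqref{eq:uS} with $\varphi$ gives
\[
s^2\int|u_S|^p\varphi\,d\mu\lesssim s^{a_1}\Big(\int|u_S|^p\varphi\,d\mu\Big)^{1/p}\mu(Q)^{1/p'},
\]
which is \eqref{eq:upper}. In particular, for $4S<T_\ve$ and $\nu\in\Z^3$,
\begin{equation}\label{eq:m}
m(S,\nu):=\int_{Q_\nu}|u_S|^p\,d\mu\lesssim1,\qquad Q_\nu=[1,2]\times(\nu+[0,1]^3).
\end{equation}

\medskip
\textbf{Step 2. A lower bound, and the case $p<p_c$.}
We show that there is $c>0$ such that
\begin{equation}\label{eq:lower}
m^*(S):=\max_\nu e^{-c|\nu|}m(S,\nu)\gtrsim\ve^pS^\kappa\ell(S)^{1-p/2},\qquad4\le S<T_\ve/4 .
\end{equation}
In this step $D$ is taken at fixed $x$. The Liouville--Green theorem \cite[Ch.~6, Thm.~2.1]{Olv} says that if $V(t)=\int_t^\infty\Lambda^{-1/2}|D^2\Lambda^{-1/2}|\,dr/r$ is finite, then $D^2\varphi=\Lambda^2\varphi$ has a solution $\Lambda^{-1/2}e^{-\Phi}(1+\omega)$ with $|\omega|$ and $|D\omega|/(2\Lambda)$ at most $e^{V/2}-1$. We apply it with $\xi=\xi_\eta$, $|\eta|\le1$, where $V\lesssim\Lambda^{-1}\approx t^{-a_1}$. The solution $\varphi_\eta$ is continuous in $\eta$ and satisfies
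\[
|\varphi_\eta|+|D\varphi_\eta|\lesssim t^{a_1/2}e^{-\Phi(t,\xi_\eta)} .
\]
Also $\varphi_\eta>0>D\varphi_\eta$ for large $t$, and hence for all $t\ge1$ by the differential equation.

The function $\Psi=\int_{-1}^1e^{x\cdot\xi_\eta}\varphi_\eta(t)\,d\eta$ is a positive solution of $P\Psi=0$. Thus $\int(\Psi Du-uD\Psi)\,dx$ is non-decreasing in $t$, and it is a positive multiple of $\ve$ at $t=1$. Averaging against a smooth bump on $[S,2S]$ and integrating by parts, we find
\begin{equation}\label{eq:test}
\ve\lesssim S^{a_1/2}\int_{S\le t\le2S}|u|\int_{-1}^1e^{-h(\eta)}d\eta\,d\mu,
\qquad h(\eta)=\Phi(t,\xi_\eta)-x\cdot\xi_\eta+3M .
\end{equation}
Write $W=W(S)$. For $|\eta|\le2$ we have $h''\approx W$ and $|h'+x_2|\lesssim W$, and $h\ge0$ on $\supp u$ by \eqref{eq:supp}. Let $h_*=h(\eta_*)$ be the minimum of $h$ on $[-1,1]$. The inner integral in \eqref{eq:test} is $O(W^{-1/2}e^{-h_*})$.

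For $r=1,2,\dots$ let $A_r$ be the part of $\supp u\cap\{S\le t\le2S\}$ where $h_*\le r$. On $A_r$, the inequalities $h(\eta_*\pm1)\ge0$ give $|h'(\eta_*)|\lesssim r+W$. Hence $|x_2|\lesssim r+W$ and $q=h(0)+O(1)\lesssim r+W$. Taking $\xi=(1,\eta_*,\pm1)$ in \eqref{eq:supp} gives $|x_3|\le r+\frac12B_3(t,1)\lesssim r$. For fixed $(t,x_2,x_3)$, the variable $x_1$ lies in an interval of length $r$. Therefore $\mu(A_r)\lesssim r^3W$, and by \eqref{eq:W} the rescaled set $A_r$ is covered by the $Q_\nu$ with $|\nu|\le Cr$. H\"older's inequality and \eqref{eq:scale} now yield
\[
\ve\lesssim S^{a_1/2}W^{-1/2}\sum_{r\ge1}e^{-r}(r^3W)^{1/p'}\big(r^3e^{cCr}S^{-p\sigma-\kappa}m^*(S)\big)^{1/p}.
\]
For small $c$ the series converges, and \eqref{eq:lower} follows.

If $p<p_c$, then $\kappa>0$, and \eqref{eq:m} and \eqref{eq:lower} prove both assertions of the theorem.

\medskip
\textbf{Step 3. The wave emitted by one box.}
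From now on $p=p_c$, so that $\kappa=0$, and we suppose that $T_\ve=\infty$. Constants may depend on $\ve$. We shall fix a large $A$, then a small $\delta>0$, and let $T\to\infty$. Put
\[
H=T^\delta,\qquad s_0=H^{-A},\qquad S=T/K,
\]
where $K\in[4,H]$ is a power of $2$. By \eqref{eq:m} and \eqref{eq:lower} there is $\nu=\nu(S)$ with
\begin{equation}\label{eq:nu}
m(S,\nu)\gtrsim(\log T)^{1-p/2},\qquad|\nu|\lesssim\log\log T .
\end{equation}

For $g\in C_0^\infty(\{t>0\})$, and with $B_j=B_j(t,s)$, define
\begin{equation}\label{eq:psi}
\psi(s,q,y)=\frac1{4\pi}\int_s^\infty\!\!\int_{\R^2}\frac{(st)^{-a_1/2}}{\sqrt{B_2B_3}}\,
g\Big(t,q+\sum_{j=2}^3\frac{(x_j-y_j)^2}{2B_j},x_2,x_3\Big)dx_2\,dx_3\frac{dt}t .
\end{equation}
Then $\psi$ is smooth and $P_0\psi=g$. To see this, write $\psi=\frac1{4\pi}\int_s^\infty(st)^{-a_1/2}I\,\frac{dt}t$ with
\[
I=\int_{\R^2}g\big(t,\,q+\tfrac12|z|^2,\,y_2+\sqrt{B_2}\,z_2,\,y_3+\sqrt{B_3}\,z_3\big)\,dz .
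\]
Integration by parts in $z_j$ gives $2\p_{B_j}I=\int_q^\infty\p_{y_j}^2I\,dq'$. So $I$ is smooth up to $B_j=0$, and $2\p_q(s\p_s)I=\sum s^{c_j}\p_{y_j}^2I$. The boundary term at $t=s$ produces $g$, because $\p_qI=-2\pi g$ there.

Choose cutoffs $\chi_0\in C_0^\infty(1,2)$ and $\chi_1\in C_0^\infty(-2,2)$ with values in $[0,1]$, equal to $1$ on $[\frac54,\frac74]$ and on $[-1,1]$ respectively. Take
\[
g=\chi_0\Big(\frac tK\Big)\chi_1\Big(\frac{x_2-\nu_2}{W(K)}\Big)\chi_1(x_3-\nu_3)\,
\chi_1\Big(\frac1{C_0}\Big(q-\nu_1-\sum_{j=2}^3\frac{(x_j-\nu_j)^2}{2B_j(t,1)}\Big)\Big),
\]
and let $\Omega_K=\supp g$. Then $\psi\ge0$ and $\mu(\Omega_K)\approx W(K)$. For $s\in[1,2]$ and $t\in[K,2K]$ we have $B_2(t,s)\approx W(K)$, $B_3(t,s)\approx1$ and $B_j(t,1)-B_j(t,s)=O(1)$. If in addition $(s,q,y)\in Q_\nu$, $|x_2-\nu_2|\le W(K)$ and $|x_3-\nu_3|\le1$, it follows that
\[
\frac{(x_j-y_j)^2}{B_j(t,s)}-\frac{(x_j-\nu_j)^2}{B_j(t,1)}=O(1).
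\]
So, for a fixed large $C_0$,
\begin{equation}\label{eq:psilow}
\psi\gtrsim K^{-a_1/2}W(K)^{1/2}\qquad\text{on }Q_\nu .
\end{equation}

Let $\chi(t)$ increase smoothly from $0$ to $1$ on $[s_0,2s_0]$, with $|D\chi|+|D^2\chi|\lesssim1$. Testing \eqref{eq:uS} with $\chi\psi$ gives
\begin{equation}\label{eq:dual}
\int t^2|u_S|^p\chi\psi\,d\mu=\int u_Sg\,d\mu+E_1+E_2,
\end{equation}
where
\[
E_1=2\int u_S\,t^{a_1}(D\chi)\,\p_q\psi\,d\mu,\qquad E_2=S^{-2a_3}\int u_S\,D^2(\chi\psi)\,d\mu .
\]
Below, $C$ is independent of $A$ and $\delta$, and $C_A$ is independent of $\delta$. When $A\delta$ is small, \eqref{eq:upper} applies for all $s\ge s_0$. On $\supp\psi\cap\{q\ge0\}$ we have
\begin{equation}\label{eq:psisupp}
s\le2K,\qquad q\le H^C,\qquad|y_j|\le H^C\big(1+B_j(2K,s)^{1/2}\big).
\end{equation}

Consider $E_1$, so that $s\approx s_0$, while $t\approx K$ in \eqref{eq:psi}. If $c_j\le0$, then $s_0^{c_j}\lesssim B_j\lesssim Hs_0^{c_j}$ for large $T$, and \eqref{eq:psisupp} gives $|y_j|\le H^Cs_0^{c_j/2}$. If $c_2>0$, then $B_2\gtrsim1$ and $a_2>a_3$. In this case \eqref{eq:supp2} gives
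\[
|y_2|\lesssim S^{a_3-a_2}+(qs^{c_2})^{1/2}\le H^Cs_0^{c_2/2}
\]
on the support of the integrand, if $A\delta$ is small. In all cases the integrand lives in a box with sides $H^C$, $H^Cs_0^{c_2/2}$, $H^Cs_0^{c_3/2}$, and by \eqref{eq:psi}
\[
|\p_q\psi|\le H^Cs_0^{-(a_1+c_2-b+c_3)/2}.
\]
By \eqref{eq:upper}, the mean of $|u_S|$ on that box is $O(s_0^{(a_1-2)/(p-1)})$. Hence $|E_1|\le H^Cs_0^\vartheta$. In view of \eqref{eq:vartheta}, we can fix $A$ so that $|E_1|\le H^{-1}$.

For $s\ge s_0$ and $q\ge0$, the formula for $I$ bounds $\psi$ and its $y$-derivatives of order at most four by $H^{C_A}$. Integrating $P_0\psi=g$ in $q$ gives the same kind of bound for $D\psi$ and its second $y$-derivatives, and then for $D^2\psi$. By \eqref{eq:upper} and \eqref{eq:psisupp}, $|E_2|\le S^{-2a_3}H^{C_A}$. Since $a_3>0$, this is at most $H^{-1}$ for small $\delta$.

As $K^{-a_1/2}\ge H^{-2/3}$, both errors are negligible against the lower bound for the left side of \eqref{eq:dual} given by \eqref{eq:nu} and \eqref{eq:psilow}. We conclude that
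\begin{equation}\label{eq:emit}
\int_{\Omega_K}|u_S|\,d\mu\gtrsim(\log T)^{1-p/2}K^{-a_1/2}W(K)^{1/2}.
\end{equation}

\medskip
\textbf{Step 4. Summation over the boxes.}
Let $\Omega_K'$ be the set $\Omega_K$ written in the coordinates of $u_T$. By \eqref{eq:W} and \eqref{eq:nu}, all these sets lie in one box $Q=[1,2]\times[-R,R]^3$ with $R\approx\log\log T$. Their measures are $\tau_K\approx\ell(K)K^{b+4a_3-2}$. Since $b+4a_3-2\le c_3<0$, the intervals $[\tau_K/2,\tau_K]$ have bounded overlap. The quantity $\mu(\Omega)^{1-p}(\int_\Omega|u|\,d\mu)^p$ scales as in \eqref{eq:scale}, so \eqref{eq:emit} becomes
\[
\tau_K^{1-p}\Big(\int_{\Omega_K'}|u_T|\,d\mu\Big)^p\gtrsim(\log T)^{p(1-p/2)}\ell(K)^{1-p/2}\gtrsim(\log T)^{-(p+1)(p-2)/2}.
\]
Let $f^*$ be the decreasing rearrangement of $|u_T|\mathbf 1_Q$, and $f^{**}(\tau)=\tau^{-1}\int_0^\tau f^*$. The left side is at most $2\int_{\tau_K/2}^{\tau_K}(f^{**})^p\,d\tau$. There are about $\delta\log T$ values of $K$. Summing over them, and using Hardy's inequality and \eqref{eq:m}, we obtain
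\[
(\log T)^{1-(p+1)(p-2)/2}\lesssim\int_Q|u_T|^p\,d\mu\lesssim(\log\log T)^3 .
\]
This fails for large $T$, because $(p+1)(p-2)<2$ when $p<5/2$. Theorem~\ref{thm:blow} is proved.\qed

\section{Linear estimates in mixed norm spaces}

Two preliminary lemmas are needed. The first is a version of the mode asymptotics of \cite{Pet} that is uniform in $\xi$ and can be differentiated. Let $Z_j=\xi_j\p_{\xi_j}$.

\begin{lemma}\label{lem:wkb}
For $t\ge1$ and $\xi\in(0,\infty)^3$, the equation $(D^2+\Lambda^2)y=0$ has a solution $y(t,\xi)$ with
\[
\operatorname{Im}(\bar y\,Dy)=1,\qquad|Dy|\lesssim(1+\Lambda)^{1/2},\qquad
|Z^\alpha(e^{-i\Phi}y)|\lesssim\Lambda^{-1/2}\quad(|\alpha|\le10).
\]
\end{lemma}

\begin{proof}
Let $\mathcal S^m$ consist of the functions whose derivatives $D^kZ^\alpha$ are all $O(\Lambda^m)$. Then $\Lambda^m\in\mathcal S^m$ and $\Phi\in\mathcal S^1$, and $\int_t^\infty\cdot\ dr/r$ preserves $\mathcal S^m$ for $m<0$. Set
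\[
A_0=1,\qquad A_{j+1}=\frac1{2i}\int_t^\infty\Lambda^{-1/2}D^2(\Lambda^{-1/2}A_j)\frac{dr}r\in\mathcal S^{-j-1},
\]
and $y_0=e^{i\Phi}\Lambda^{-1/2}\sum_{j\le11}A_j$. Then $(D^2+\Lambda^2)y_0\in e^{i\Phi}\mathcal S^{-23/2}$.

Since $\Lambda$ increases, $\mathcal E(z)=(|Dz|^2+\Lambda^2|z|^2)^{1/2}$ satisfies
\begin{equation}\label{eq:back}
\mathcal E(z)(t)\le\mathcal E(z)(t_1)+\int_t^{t_1}|(D^2+\Lambda^2)z|\frac{dr}r,\qquad t\le t_1 .
\end{equation}
Solve $(D^2+\Lambda^2)(y_0+z)=0$ with zero data for $z$ at $t_1$. The commutator $[Z^\alpha,\Lambda^2]z$ is a sum of terms $O(\Lambda^2)Z^\beta z$ with $|\beta|<|\alpha|$. So \eqref{eq:back} and induction give
\[
\mathcal E(Z^\alpha z)\lesssim\Lambda^{|\alpha|-23/2}\qquad(|\alpha|\le11,\ \Lambda\ge1,\ t\le t_1).
\]
Let $t_1\to\infty$ along a sequence for which $z$ converges locally with ten $\xi$-derivatives, and put $y=y_0+z$. This solution has the asserted bounds where $\Lambda\ge1$. The constant $\operatorname{Im}(\bar yDy)$ is found by letting $t\to\infty$.

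If $\Lambda(t,\xi)<1$, apply \eqref{eq:back} to $Z^\alpha y$, with $t_1$ such that $\Lambda(t_1,\xi)=1$. As $\int_t^{t_1}\Lambda\,dr/r\lesssim1$, induction gives $\mathcal E(Z^\alpha y)\lesssim1$. Hence $|Z^\alpha y|\lesssim1+\log(t_1/t)\lesssim\Lambda^{-1/2}$.
\end{proof}

Given $\lambda\in(2^\Z)^3$, we write
\[
\lambda_j(r)=r^{a_j}\lambda_j,\qquad L(r)=\max_j\lambda_j(r),\qquad
n_{ij}(r)=\frac{\lambda_i(r)^2\lambda_j(r)^2}{L(r)^3}\quad(i\ne j).
\]
For $1\le s\le t$ let $N_{ij}=\int_s^tn_{ij}(r)\,dr/r$, and
\[
N=N_{12}+N_{13}+N_{23},\quad\Delta=N_{12}N_{13}+N_{12}N_{23}+N_{13}N_{23},\quad\mathcal N=1+N+\Delta .
\]

\begin{lemma}\label{lem:disp}
Let $m(\xi)$ be supported in $\prod[\lambda_j/2,2\lambda_j]$, with $|Z^\alpha m|\le1$ for $|\alpha|\le10$. Then, uniformly in all parameters,
\[
\Big|\iint e^{i(x_1\xi_1+x_2\xi_2)\pm i(\Phi(t,\xi)-\Phi(s,\xi))}m(\xi)\,d\xi_1d\xi_2\Big|\lesssim\lambda_1\lambda_2\,\mathcal N^{-1/2}.
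\]
\end{lemma}

\begin{proof}
We may take the upper sign and, as $\Delta\le N^2$, assume $N\ge1$. Regard the phase $\phi$ as a function of $\omega_j=\xi_j/\lambda_j\in[\frac14,4]$, $j=1,2$. Direct differentiation gives
\[
(\omega_i\omega_j\phi_{ij})=\begin{pmatrix}\nu_{12}+\nu_{13}&-\nu_{12}\\-\nu_{12}&\nu_{12}+\nu_{23}\end{pmatrix},
\qquad\nu_{ij}=\int_s^t\frac{r^{2a_i+2a_j}\xi_i^2\xi_j^2}{\Lambda(r,\xi)^3}\frac{dr}r\approx N_{ij}.
\]
Thus $\det(\phi_{ij})\approx\Delta$, and the derivatives of $\phi$ of order at least two are $O(N)$. One diagonal entry, say $\phi_{22}$, is comparable to $N$ on the whole square.

Split $m$ smoothly into pieces supported on squares of a small fixed side $\delta_0$. If $|\phi_2|\ge\delta_0N$ on such a square, an integration by parts in $\omega_2$ gives $O(N^{-1})$. Otherwise, for each $\omega_1$ in its projection, $\phi_2$ has a unique zero $\omega_2^*(\omega_1)$ within distance $O(\delta_0)$, and $d\omega_2^*/d\omega_1=O(1)$. Stationary phase in $\omega_2$ gives
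\[
(2\pi i/\phi_{22})^{1/2}e^{i\phi}m\big|_{\omega_2=\omega_2^*}+O(N^{-1}).
\]
The new amplitude and its derivative are $O(N^{-1/2})$. The new phase has second derivative $\det(\phi_{ij})/\phi_{22}\approx\Delta/N$. By van der Corput's lemma, the $\omega_1$-integral is $O(N^{-1/2}(1+\Delta/N)^{-1/2}+N^{-1})$. Since $N^{-1}\lesssim\mathcal N^{-1/2}$, the lemma follows.
\end{proof}

We now define the norms. Fix
\begin{equation}\label{eq:range}
19/8\le p<5/2,\qquad p-2<\rho<1/2,
\end{equation}
and let $v(t)=t^{a_2}/a_2$. For $G(t,x_2)\ge0$, let $[G]_T$ be the larger of the two numbers
\[
\sup_{T\le t\le2T}\int_\R G\,dx_2,\qquad
\sup_{\pm,J}\Big(\frac{T^{a_2}}{|J|}\Big)^\rho\Big\|\int_{J\pm v(t)}G\,dx_2\Big\|_{L^{1/\rho}([T,2T],\,dt/t)},
\]
where $J$ ranges over bounded intervals. Set
\[
\|u\|_{X_T}=\Big[\iint|u|^p\,dx_1dx_3\Big]_T^{1/p},\qquad
\|F\|_{Y^i_T}=\Big[\int\|F\|_{L^i_{x_3}}dx_1\Big]_T\quad(i=1,2).
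\]
These are suprema of mixed Lebesgue seminorms, so they obey the triangle inequality and Fatou's lemma.

\begin{lemma}\label{lem:lin}
Assume \eqref{eq:range} and let $\delta>0$. Let $1\le S\le T$ be powers of $2$, and let $F\in L^\infty_tL^2_x$ have compact support in $\{S\le t\le2S\}$. The solution of $Pu=t^2F$ with zero data at $t=1$ satisfies
\begin{equation}\label{eq:lin}
\|u\|_{X_T}\lesssim S^{(2+2a_3\rho)/p}\,(T/S)^{-\sigma+\delta}\big(\|F\|_{Y^1_S}+\|F\|_{Y^2_S}\big).
\end{equation}
\end{lemma}

\begin{proof}
Replace $u$ and $F$ by $u(St,S^{a_1}x_1,S^{a_2}x_2,S^{a_3}x_3)$ and $S^2F(St,S^{a_1}x_1,S^{a_2}x_2,S^{a_3}x_3)$. The equation is preserved and $T$ becomes $T/S$. The norms $X$, $Y^1$, $Y^2$ are multiplied by $S^{-2/p}$, $1$, $S^{a_3/2}$. With $\gamma=S^{a_3}\ge1$, it therefore suffices to prove, for $F$ supported in $1\le t\le2$, that
\begin{equation}\label{eq:goal}
\|F\|_{Y^1_1}\le1,\quad\|F\|_{Y^2_1}\le\gamma^{1/2}
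\quad\Longrightarrow\quad\|u\|_{X_T}^p\lesssim\gamma^{2\rho}T^{-p\sigma+\delta}.
\end{equation}

Use a dyadic partition of unity in each $\xi_j$. The norms are invariant under reflections, so we only consider the pieces $\beta_\lambda(\xi)=\prod\beta(\xi_j/\lambda_j)$, $\beta\in C_0^\infty(\frac12,2)$, in the positive octant. The corresponding part of $u$ is given by
\begin{equation}\label{eq:duh}
\hat u_\lambda(t,\xi)=\beta_\lambda(\xi)\int_1^{\min\{t,2\}}\operatorname{Im}\big(y(t,\xi)\bar y(s,\xi)\big)\hat F(s,\xi)\,s\,ds .
\end{equation}
Put
\[
L=L(1),\quad V=\lambda_1\lambda_2\lambda_3,\quad\theta=\lambda_1/L,\quad R(r)=Lr^{a_1}/L(r),\quad R=R(T).
\]
The function $R(r)$ is non-decreasing, $R(1)=1$, and $\theta R(r)=\lambda_1(r)/L(r)\le1$. Let $\eta>0$ be small.

\medskip
\textbf{Step 1. The $L^\infty$ bound.}
We claim that for $T\le t\le2T$,
\begin{equation}\label{eq:inf}
\|u_\lambda(t)\|_{L^\infty}\lesssim(VT^2L^{-2})^\eta\,L\,T^{-(a_1+b)/2}R^{-2/3}.
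\end{equation}
Let $s$ be as in \eqref{eq:duh} and $h=\min\{1,t-s\}$. For any $r\in[1,T]$, the interval $[s,t]$ contains a set of $dr/r$-measure $\gtrsim h$ consisting of times comparable to $r$. So $N_{ij}\gtrsim h\,n_{ij}(r)$. We deduce that
\begin{equation}\label{eq:Nlow}
\mathcal N\gtrsim h^2\Delta_r,\qquad\Delta_r=\frac{V^2r^{2a_1+2a_2}}{L(r)^3L},\qquad1\le r\le T .
\end{equation}
Indeed, let $r'$ be the largest number in $[1,r]$ with $L(r')=Lr'^{\,a_3}$. If $r'<r$, then $L(r')=\lambda_i(r')$ for some $i\in\{1,2\}$, and $n_{12}(r)n_{i3}(r')\ge\Delta_r$. If $r'=r$, then
\[
(n_{12}n_{13}+n_{12}n_{23}+n_{13}n_{23})(r)\ge V^2r^4L(r)^{-4}\ge\Delta_r .
\]

By \eqref{eq:Nlow}, $\mathcal N^{-1/2}\lesssim h^{\eta-1}\Delta_r^{(\eta-1)/2}$, and $\Delta_r\le V^2T^4L^{-4}$. Apply Lemmas~\ref{lem:wkb} and \ref{lem:disp} to the kernel of \eqref{eq:duh}, and integrate in $\xi_3$ and $s$. This gives $\|u_\lambda(t)\|_{L^\infty}\lesssim(VT^2L^{-2})^\eta U$, where
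\[
U^2=\frac{V^2}{L\,L(T)\Delta_r}=L^2T^{-a_1}R\,R(r)^{-3}r^{a_1-2a_2}.
\]
If $2a_2\ge a_1$, the choice $r=T$ proves \eqref{eq:inf}. Otherwise $b=0$. Let $r$ be the first time in $[1,T]$ at which $L(r)=\lambda_1(r)$, or $r=T$ if there is none. Then $R(r)=R$ and $L(r)\le Lr^{a_2}$, so that $r^{a_1-a_2}\le R$. As $a_1\le4a_2$, it follows that $r^{a_1-2a_2}\le R^{2/3}$, and \eqref{eq:inf} holds again.

\medskip
\textbf{Step 2. A quadratic estimate for the source.}
With $y_+=y$ and $y_-=\bar y$, let
\[
f_\pm(s)=L^{1/2}\beta_\lambda\,y_\pm(s,\cdot)\hat F(s,\cdot),\qquad
\mathcal K(s,s')=\sum_\pm\big|\langle f_\pm(s),f_\pm(s')\rangle_{L^2_\xi}\big|,
\]
and now write $h=|s-s'|$. We claim that
\begin{equation}\label{eq:E}
E:=\int_1^2\!\!\int_1^2h^{-\eta}\mathcal K(s,s')\,ds\,ds'\lesssim L^2(\theta\gamma)^{2\rho}\min\{L,L^{2\eta-\rho}\}.
\end{equation}
Let $\mathcal F_3$ be the Fourier transform in $x_3$, and
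\[
G(s,x_2)=\int\|\mathcal F_3F(s,x_1,x_2,\cdot)\|_{L^2(\lambda_3/2,\,2\lambda_3)}\,dx_1 .
\]
The two hypotheses in \eqref{eq:goal} give
\begin{equation}\label{eq:G}
[G]_1^2\lesssim\min\{\lambda_3,\gamma\}\le\lambda_3(\gamma/\lambda_3)^{2\rho}.
\end{equation}
Each of the two terms of $\mathcal K$ is $\lesssim\iint k\,G(s,x_2)G(s',x_2')\,dx_2dx_2'$, where
\[
k=\sup_{x_1,\xi_3}\Big|\iint e^{i(x_1\xi_1+(x_2'-x_2)\xi_2)}L\beta_\lambda^2\,y_\pm(s,\xi)\bar y_\pm(s',\xi)\,d\xi_1d\xi_2\Big| .
\]
By Lemma~\ref{lem:disp}, $k\lesssim\lambda_1\lambda_2\mathcal N^{-1/2}$. Here $N_{ij}\approx h\,n_{ij}$ with $n_{ij}=n_{ij}(1)$.

If $L\le1$, then $E\lesssim V\le\theta L^3$, which implies \eqref{eq:E}. Let $L>1$. Since $n_{13}=\theta^2\lambda_3^2/L$, by \eqref{eq:G} it is enough to show that
\begin{equation}\label{eq:E2}
E\lesssim L^{2+2\eta}\lambda_3^{-1}n_{13}^\rho\,[G]_1^2 .
\end{equation}

\emph{Case I: $L=\lambda_1$ or $L=\lambda_3$.} Here $\mathcal N\gtrsim(1+h\lambda_2^2/L)(1+hn_{13})$, and so
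\[
k\lesssim\lambda_1\lambda_2(h\lambda_2^2/L)^{-1/2}(hn_{13})^{\rho-1/2}=h^{\rho-1}L^2\lambda_3^{-1}n_{13}^\rho .
\]
This gives \eqref{eq:E2} for $\eta<\rho$.

\emph{Case II: $L=\lambda_2$.} Let $n$ and $n'$ be the larger and the smaller of $n_{12}=\lambda_1^2/L$ and $n_{23}=\lambda_3^2/L$. Then $nn'=Ln_{13}$ and
\[
(1+hn)(1+hn')\lesssim\mathcal N\lesssim(1+n)^2 .
\]
For $1\le r\le2$ and $\xi\in\supp\beta_\lambda$, the function $\Lambda(r,\xi)-r^{a_2}\xi_2$ and all its $Z$-derivatives are $O(n)$. Put
\[
z=x_2'-x_2\pm(v(s)-v(s')),\qquad d=(1+n)/L .
\]
When $|z|\ge Cd$, three integrations by parts in $\xi_2$ give $k\lesssim\lambda_1\lambda_2(L|z|)^{-3}$. Hence, for all $z$ and for $\rho+2\eta\le\frac12$,
\[
k\lesssim\frac{\lambda_1\lambda_2\,\mathcal N^{-1/2}}{(1+|z|/d)^2}
\lesssim\frac{\lambda_1L\,\big(h(1+n)\big)^{-1/2}(hn')^{\rho+2\eta-1/2}}{(1+|z|/d)^2}.
\]
Fix $(s,x_2)$ and cut the $z$-axis into intervals of length $d$. Each corresponds to a set $x_2'\in J\pm v(s')$, and $h^{\rho+\eta-1}$ is bounded in $L^{1/(1-\rho)}(ds')$. H\"older's inequality in $s'$, followed by integration in $(s,x_2)$, yields
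\[
E\lesssim\lambda_1L\,d^\rho(1+n)^{-1/2}n'^{\,\rho+2\eta-1/2}[G]_1^2
\le\lambda_1L^{1-\rho+2\eta}(nn')^{\rho-1/2}[G]_1^2 .
\]
As $(nn')^{1/2}=\lambda_1\lambda_3/L$, this is \eqref{eq:E2}.

\medskip
\textbf{Step 3. The flux through null planes.}
We next prove that
\begin{equation}\label{eq:two}
\Big[\iint|u_\lambda|^2dx_1dx_3\Big]_T\lesssim\gamma^{2\rho}T^{-a_1}R^{1-2\rho}(1+L)^{2\eta-\rho}.
\end{equation}
For an interval $I\subset[1,2]$, let $u_I$ be the solution of $Pu_I=0$ obtained by integrating over $I$ in \eqref{eq:duh}. Let $E_I=\iint_{I\times I}\mathcal K$ and $\mathbf e=|Du_I|^2+\sum t^{2a_j}|\p_ju_I|^2$. For $T\le t\le2T$, Lemma~\ref{lem:wkb} gives
\begin{equation}\label{eq:fixed}
\|u_I(t)\|_{L^2}^2\lesssim\frac{E_I}{L\,L(T)},\qquad\int\mathbf e\,dx\lesssim\frac{(1+L(T))E_I}{L}.
\end{equation}
The energy identity in the moving half-space $x_2>c+v(t)$ reads
\begin{multline*}
D\int_{x_2>c+v(t)}\mathbf e\,dx=O\Big(\int\mathbf e\,dx\Big)\\
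-t^{a_2}\iint_{x_2=c+v(t)}\big(|Du_I+t^{a_2}\p_2u_I|^2+t^{2a_1}|\p_1u_I|^2+t^{2a_3}|\p_3u_I|^2\big)dx_1dx_3,
\end{multline*}
and there is a symmetric identity for $x_2<c-v(t)$. Integrate in $t$ and in $c\in J$, and keep only the term with $\p_1u_I$. Since $\xi_1\approx\lambda_1$ and $\lambda_1(T)=\theta RL(T)$, we get
\begin{equation}\label{eq:flux}
\int_T^{2T}\!\!\int_{x_2\in J\pm v(t)}|u_I|^2\,d\mu\lesssim\frac{|J|}{T^{a_2}}\cdot\frac{1+L^{-1}}{(\theta R)^2}\cdot\frac{E_I}{L\,L(T)} .
\end{equation}

The first bound in \eqref{eq:fixed} clearly holds for $u_\lambda$, with $E$ in place of $E_I$. So does \eqref{eq:flux} when $T\ge2$, since then $u_\lambda=u_{[1,2]}$. When $T=1$ we use a dyadic decomposition as in \cite{CK}. For almost every $t\in[1,2]$,
\[
u_\lambda(t)=\sum_{m\ge1}\ \sum_{|I|=2^{-m}}\mathbf 1_{I'}(t)\,u_I(t),
\]
where $I$ and $I'$ are the left and right halves of a dyadic subinterval of $[1,2]$. For fixed $m$ the $I'$ are disjoint and $\sum_IE_I\le2^{-m\eta}E$. Summing the square roots over $m$, we obtain \eqref{eq:flux} for $u_\lambda$ and $E$ in this case too.

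The inequality $\|\cdot\|_{L^{1/\rho}}\le\|\cdot\|_{L^1}^\rho\|\cdot\|_{L^\infty}^{1-\rho}$ in $t$, together with $\theta R\le1$, now bounds the left side of \eqref{eq:two} by a multiple of
\[
(1+L^{-1})^\rho(\theta R)^{-2\rho}\frac{E}{L\,L(T)}=(1+L^{-1})^\rho(\theta R)^{-2\rho}\frac{RE}{L^2T^{a_1}} .
\]
With \eqref{eq:E}, this proves \eqref{eq:two}.

\medskip
\textbf{Step 4. Summation.}
Write $|u_\lambda|^p=|u_\lambda|^{p-2}|u_\lambda|^2$ and use \eqref{eq:inf} and \eqref{eq:two}. As $p\sigma=a_1+(p-2)(a_1+b)/2$, we find
\[
\|u_\lambda\|_{X_T}^p\lesssim\gamma^{2\rho}\,T^{-p\sigma}R^{1-2\rho-\frac23(p-2)}\,L^{p-2}(1+L)^{2\eta-\rho}\Big(\frac V{L^3}\,LT^2\Big)^{\eta(p-2)} .
\]
By \eqref{eq:range}, the exponent of $R\ge1$ is less than $1-\frac83(p-2)\le0$. Take $p$-th roots. For fixed $L$, the positive power of $V/L^3$ makes the sum over $\lambda$ converge. The sum over $L\in2^\Z$ converges for small $\eta$, because $0<p-2<\rho$. This proves \eqref{eq:goal}.
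\end{proof}

\section{Proof of Theorem~\ref{thm:global}}

By Lemma~\ref{lem:exp} we have $19/8<p_*<5/2$. We use the norms of Section 3 with the exponent $p_*$, and write $\sigma_*=\sigma(p_*)$. The number
\[
\chi=\frac{2+2a_3\rho}{p_*}-(p_*-1)(\sigma_*-\delta)
\]
equals $\Gamma(p_*)/(2p_*)<0$ when $\rho=p_*-2$ and $\delta=0$. Decreasing $\delta$ if necessary, we fix $\rho\in(p_*-2,\frac12)$ such that $\chi<0$; in particular $\delta<\sigma_*$. Define
\[
\|u\|=\sup_{T=1,2,4,\dots}T^{\sigma_*-\delta}\sum_{|\alpha|\le2}\|\p_x^\alpha u\|_{X_T}.
\]
By Sobolev's inequality,
\begin{equation}\label{eq:sob}
\|u(t)\|_{L^\infty}\lesssim\|u(t)\|_{W^{2,p_*}}\lesssim t^{-\sigma_*+\delta}\|u\| .
\end{equation}

Suppose that $|u|\le1$. Since $p\ge p_*>2$, for $|\alpha|\le2$ we have
\[
\big|\p_x^\alpha|u|^p\big|\lesssim(|u|+|\nabla u|)^{p_*-1}\sum_{|\beta|\le2}|\p_x^\beta u| .
\]
Let $U(t,x_1,x_2)=\sum_{|\beta|\le2}\|\p_x^\beta u\|_{L^{p_*}_{x_3}}$. The one-dimensional Sobolev inequality gives $|u|+|\nabla u|\lesssim U$. Hence the norms of $\p_x^\alpha|u|^p$ in $L^1_{x_3}$ and in $L^{p_*}_{x_3}$ are $O(U^{p_*})$, and therefore so is its norm in $L^2_{x_3}$. Integrating in $x_1$, we obtain
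\begin{equation}\label{eq:nonlin}
\sum_{|\alpha|\le2}\sum_{i=1}^2\big\|\p_x^\alpha|u|^p\big\|_{Y^i_S}\lesssim S^{-p_*(\sigma_*-\delta)}\|u\|^{p_*}.
\end{equation}

Let $u^{(0)}$ solve $Pu^{(0)}=0$, and let $u^{(m+1)}$ solve $Pu^{(m+1)}=t^2|u^{(m)}|^p$, all with the data of \eqref{eq:main}. These functions belong to $C([1,\infty);H^3)$ and have compact support on bounded time intervals. For $t\ge2$, $u^{(0)}$ coincides with $\zeta(t)u^{(0)}$, where $\zeta$ is smooth, vanishes near $1$ and equals $1$ on $[2,\infty)$. The latter function has zero data and a smooth source of size $\ve$, compactly supported in $1\le t\le2$. So Lemma~\ref{lem:lin} gives $\|u^{(0)}\|\le C_0\ve$.

Assume that $\|u^{(m)}\|\le2C_0\ve$. For small $\ve$, \eqref{eq:sob} gives $|u^{(m)}|\le1$. Cut the source into the time intervals $[S,2S]$, and note that $\p_x^\alpha$ commutes with $P$. Then \eqref{eq:lin} and \eqref{eq:nonlin} yield
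\begin{equation}\label{eq:iter}
\|u^{(m+1)}\|\le C_0\ve+C(2C_0\ve)^{p_*}\sum_{S=1,2,4,\dots}S^\chi\le2C_0\ve,
\end{equation}
provided that $\ve\le\ve_0$. By induction this bound holds for all $m$.

The function $|\cdot|^p$ is Lipschitz on $[-1,1]$. So on each interval $[1,T]$ the differences $w_m=u^{(m+1)}-u^{(m)}$ satisfy the energy inequality
\[
\|w_m(t)\|_{H^1}+\|\p_tw_m(t)\|_{L^2}\le C_T\int_1^t\|w_{m-1}(s)\|_{L^2}\,ds .
\]
Consequently $u^{(m)}$ converges in $C([1,T];H^1)\cap C^1([1,T];L^2)$, for every $T$, to a solution $u$ of \eqref{eq:main} with $|u|\le1$. Then $|u|^p\in L^\infty([1,T];H^1)$, and so $u\in C([1,T];H^2)\cap C^1([1,T];H^1)$. Thus $T_\ve=\infty$. The decay estimate follows from \eqref{eq:sob} and weak lower semicontinuity of the norm. Theorem~\ref{thm:global} is proved.\qed

\begin{remark}\label{rem:life}
Let $19/8\le p<p_c$, and run the same iteration on $[1,T]$ with $p_*=p$. Now $\chi$ is positive and as close to $\Gamma(p)/(2p)$ as we wish, and \eqref{eq:iter} closes as long as $\ve^{p-1}T^\chi$ is small. Hence $T_\ve\ge c_\delta\,\ve^{-2p(p-1)/\Gamma(p)+\delta}$ for every $\delta>0$ and small $\ve$.
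\end{remark}

\end{document}
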